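\documentclass[aps,prd,onecolumn,superscriptaddress]{revtex4-1}
\usepackage{amssymb,amsmath,bm}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Curvature singularity at the BEC--BCS crossover in the mixed-state quantum geometry of dense two-color QCD matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the quantum Fisher information (QFI) metric of the mean-field two-color Nambu--Jona-Lasinio model on the plane of temperature $T$ and quark chemical potential $\mu$.
A recent numerical study of reduced $2\times2$ quasiparticle blocks found peaks at the diquark condensation boundary and no signal of the BEC--BCS crossover.
We obtain the metric of the complete Fock-space Gibbs state and show that its scalar curvature $R$ locates the crossover exactly.
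As $T\to0$, $R$ has a finite limit in the BEC regime and diverges as $-1/T$ in the BCS regime, and a parameter-free scaling function joins the two.
The BEC-side limit has the double pole $R\simeq-3/(4\ell^2)$, where $\ell$ is the QFI distance to the point at which $\mu$ equals the constituent quark mass.
At the same point the low-temperature exponent of the metric-volume density jumps from $5/4$ to $7/4$, also for the reduced blocks.
The peak at the condensation boundary is a one-sided simple pole, fixed by the diquark susceptibility and the jumps of the second derivatives of the pressure.
The curvature stays finite there.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}
Two-color quantum chromodynamics (QCD) is a standard testing ground for dense quark matter, since it can be simulated at nonzero quark chemical potential ($\mu$).
Its baryons are diquarks, which condense at low temperature ($T$) once $\mu$ exceeds half the pion mass~\cite{Kogut}.
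With increasing $\mu$, this Bose--Einstein condensate (BEC) turns into a Bardeen--Cooper--Schrieffer (BCS) superfluid without a phase transition.
In the Nambu--Jona-Lasinio (NJL) model~\cite{Ratti,Sun,Brauner}, the crossover is conventionally placed at $\mu=M$, where $M$ is the constituent quark mass, because the minimum of the quasiparticle energy leaves zero momentum there~\cite{Sun}.

The Bures metric, or equivalently the quantum Fisher information (QFI), turns a family of thermal states into a Riemannian manifold~\cite{Bures,Hubner,Braunstein}.
Zanardi, Campos Venuti, and Giorda used this geometry to distinguish the finite-temperature regimes of the quantum Ising chain~\cite{Zanardi}.
Paunkovi\'c and Vieira found a drop of the fidelity at the thermal BCS transition, and related fidelity to susceptibilities for commuting Hamiltonians~\cite{Paunkovic}.
Khan and Pieri followed the ground-state fidelity susceptibility through the nonrelativistic BEC--BCS crossover, where it has a smooth peak~\cite{Khan}.
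The use of scalar curvature as a probe of phase structure comes from thermodynamic geometry~\cite{Ruppeiner}; see Ref.~\cite{Castorina} for an application to QCD.

Kashiwa, Oshima, and Kouno introduced the QFI metric for the two-color NJL model~\cite{KOK1}.
They assigned a normalized Gibbs state to each reduced $2\times2$ Bogoliubov--de Gennes (BdG) block and evaluated the trace and the volume density of the metric numerically for $T\ge25$ MeV.
Both quantities peak at the diquark condensation boundary, respond weakly to the chiral crossover, and show nothing at $\mu=M$.
The same authors later interpreted $\mu=M$ as the appearance of a stabilizer state among the individual momentum blocks~\cite{KOK2}.
That is a statement about one momentum mode, and does not give a singularity of a momentum-integrated quantity.

This work answers three questions left open in Ref.~\cite{KOK1}:
\begin{enumerate}
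\item Does any quantity built from the metric characterize the BEC--BCS crossover sharply?
\item How are the peaks at the phase boundary related to conventional susceptibilities?
\item What changes when the complete Nambu--Gor'kov structure is kept?
\end{enumerate}
The main result is the answer to the first question, Eqs.~(\ref{eq:scaling})--(\ref{eq:pole}).
As in Ref.~\cite{KOK1}, we work in the homogeneous mean-field approximation with a real gap.
No further approximation is made, and the results hold for any positive coupling, current quark mass, and cutoff.

Section~\ref{sec:formulation} defines the model and the metrics, and Sec.~\ref{sec:results} presents the results.
They are interpreted in Sec.~\ref{sec:discussion} and summarized in Sec.~\ref{sec:summary}.
The longer derivations are given in the appendices.

\section{Formulation}
\label{sec:formulation}
We first recall the thermodynamic potential, then introduce the two families of thermal states, and finally define the geometric quantities.

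\subsection{Two-color NJL model}
We use the two-flavor model of Ref.~\cite{KOK1}, with current quark mass $m_0>0$, three-momentum cutoff $\Lambda$, and equal scalar and diquark couplings $G$, as required by the Pauli--G\"ursey symmetry.
With $\beta=1/T$ and the diquark gap $\Delta$, let
\begin{align}
E_p=\sqrt{p^2+M^2},\qquad \xi_\pm=E_p\pm\mu,\qquad E_\pm=\sqrt{\xi_\pm^2+\Delta^2},\qquad x_\pm=\beta E_\pm .
\end{align}
The mean-field potential is
\begin{align}
\Omega=\frac{(M-m_0)^2+\Delta^2}{4G}-2wT\sum_\pm\int_p\ln\Big(2\cosh\frac{x_\pm}{2}\Big),
\qquad \int_p\equiv\int_{p\le\Lambda}\frac{d^3p}{(2\pi)^3},
\label{eq:Omega}
\end{align}
where $w=4$.
The mean fields minimize $\Omega$, and the pressure is $P=-\min\Omega$.
We take $\mu>0$ and write $y=\Delta^2$.
Subscripts on $\Omega$ denote partial derivatives.
The diquark susceptibility is defined as in Ref.~\cite{KOK1},
\begin{align}
\chi_\Delta=\big(\Omega_{\Delta\Delta}-\Omega_{M\Delta}^2/\Omega_{MM}\big)^{-1}.
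\label{eq:chi}
\end{align}

Numerical solutions of this model show a continuous condensation transition~\cite{Brauner,Strodthoff}.
We need the following more precise properties, which are verified in Appendix~\ref{app:MF}.
\begin{enumerate}
\item[(a)] The minimizer $(M,y)$ is unique, has $M>0$, and is continuous for $T\ge0$.
For $T>0$ it is real analytic except on the phase boundary $\mathcal B$.
\item[(b)] Near each point of $\mathcal B$, the solutions of both phases continue analytically across $\mathcal B$.
The continuation of $y$ from the superfluid side has a nonzero gradient.
\item[(c)] In the superfluid phase at $T=0$, the Hessian of $\Omega$ is positive definite, the solution is analytic in $\mu$, and
\begin{align}
\kappa(\mu)\equiv\frac1{2\mu}\frac{d}{d\mu}(\mu^2-M^2)=1-\frac M\mu\frac{dM}{d\mu}>0 .
\label{eq:kappa}
\end{align}
\end{enumerate}

\subsection{Reduced and Fock-space Gibbs states}
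The states of Ref.~\cite{KOK1} are products, over momenta and branches, of $w$ copies of
\begin{align}
\rho_\pm=\frac{e^{-\beta H_\pm}}{\Tr e^{-\beta H_\pm}},\qquad H_\pm=\xi_\pm\sigma_z+\Delta\sigma_x .
\label{eq:reduced_state}
\end{align}
We call them the reduced states.
As stressed there, they differ from the Gibbs state of the mean-field Hamiltonian in Fock space,
\begin{align}
\rho_{\rm full}\propto\exp\Big[-\beta\sum_{\bm p}\psi_{\bm p}^\dagger H(\bm p)\psi_{\bm p}\Big],
\qquad H(\bm p)=(H_{\rm D}-\mu)\otimes\sigma_z+\Delta\,1\otimes\sigma_x .
\label{eq:full_state}
\end{align}
Here $H_{\rm D}=\bm\alpha\cdot\bm p+\gamma^0M$, and the Nambu--Gor'kov spinor $\psi_{\bm p}$ contains all 16 independent quark modes; see Appendix~\ref{app:Fock}.

\subsection{Quantum Fisher information}
For a state with eigenvalues $r_n$, the QFI line element is four times the Bures one~\cite{Hubner,Braunstein},
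\begin{align}
ds^2=2\sum_{m,n}\frac{|\langle m|d\rho|n\rangle|^2}{r_m+r_n}.
\label{eq:QFI}
\end{align}
We always divide it by the spatial volume.
Let us introduce angles by
\begin{align}
(\xi_\pm,\Delta)=E_\pm(\cos\theta_\pm,\sin\theta_\pm),\qquad (M,p)=E_p(\cos\varphi,\sin\varphi),\qquad\Theta=\theta_++\theta_- .
\end{align}
The metric of Ref.~\cite{KOK1} is
\begin{align}
ds^2_{\rm red}=w\int_p\sum_\pm\big[\sech^2x_\pm\,dx_\pm^2+\tanh^2x_\pm\,d\theta_\pm^2\big].
\label{eq:g_red}
\end{align}
For the Fock-space state, Appendix~\ref{app:Fock} gives
\begin{align}
ds^2_{\rm full}&=w\int_p\Big\{\sum_\pm\Big[\frac12\sech^2\frac{x_\pm}2\,dx_\pm^2+(1-\sech x_\pm)\,d\theta_\pm^2\Big]+W\,d\varphi^2\Big\},
\label{eq:g_full}\\
W&=(c_++c_-)\tanh\frac{x_++x_-}2\cos^2\frac\Theta2+(c_+-c_-)\tanh\frac{x_+-x_-}2\sin^2\frac\Theta2 ,
\label{eq:W}
\end{align}
where $c_\pm=\tanh(x_\pm/2)$.
The square bracket in Eq.~(\ref{eq:g_full}) is the known result for one BdG branch~\cite{Zanardi}.
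The last term, in which $d\varphi=-p\,dM/E_p^2$, arises because a change of $M$ rotates the Dirac eigenspinors and mixes the branches.
The full metric is therefore not a sum over the two branches.

Equations~(\ref{eq:g_red}) and (\ref{eq:g_full}) each define a quadratic form $\mathcal G$ on the space of independent variables $(T,\mu,M,\Delta)$ with $T,M>0$.
The physical metric $g_{ij}$, with $i,j\in\{T,\mu\}$, is the restriction of $\mathcal G$ to the mean-field solution.

In both cases $\mathcal G$ has three properties that we use below.
It is real analytic, because each momentum block is an analytic state of full rank and the momentum range is compact.
It is invariant under $\Delta\to-\Delta$, which is conjugation by $\sigma_z$.
It is also positive definite.
Indeed, a null vector must leave $\beta\xi_\pm$ and $\beta\Delta$ unchanged for all $p$.
Then $d(\beta\mu)=0$ and $d(\beta^2p^2+\beta^2M^2)=0$ for all $p$, which forces $d\beta=dM=d\mu=d\Delta=0$.

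\subsection{Metric-volume density and scalar curvature}
The observables of Ref.~\cite{KOK1} are the QFI trace $g_{TT}+g_{\mu\mu}$ and the metric-volume density
\begin{align}
V_g=\sqrt{g_{TT}g_{\mu\mu}-g_{T\mu}^2}.
\end{align}
Both depend on the choice of coordinates.
We also consider the scalar curvature $R$, which does not.
In coordinates labeled $1$ and $2$, and with the sign chosen so that a sphere has $R>0$, the Gauss formula reads
\begin{align}
\frac R2\det g=\partial_1\partial_2g_{12}-\frac12\partial_2^2g_{11}-\frac12\partial_1^2g_{22}
+g^{kl}\big(\Gamma_{k,12}\Gamma_{l,12}-\Gamma_{k,11}\Gamma_{l,22}\big),
\label{eq:Gauss}
\end{align}
where $\Gamma_{k,ij}=(\partial_ig_{kj}+\partial_jg_{ki}-\partial_kg_{ij})/2$.

\section{Analytical results}
\label{sec:results}
By property (a), both metrics are analytic and positive definite at every point with $T>0$ outside $\mathcal B$.
Thus the trace, $V_g$, and $R$ have no singularity at the chiral or the BEC--BCS crossover at nonzero temperature.
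Singularities can occur only on $\mathcal B$ or as $T\to0$, and we treat these cases in turn.

\subsection{Diquark condensation boundary}
Let $\delta P_{ij}$ be the superfluid value of $\partial_i\partial_jP$ minus its normal value at a point of $\mathcal B$, and let $g^{\rm N}_{ij}$ be the normal-phase metric at that point.
The latter is finite by property (b).
When the point is approached from the superfluid side, $\chi_\Delta^{-1}$ vanishes linearly in the distance to $\mathcal B$, and
\begin{align}
\frac{g_{ij}}{\chi_\Delta}&\to A\,\delta P_{ij},
\label{eq:boundary_g}\\
\frac{V_g^2}{\chi_\Delta}&\to A\big(g^{\rm N}_{TT}\delta P_{\mu\mu}-2g^{\rm N}_{T\mu}\delta P_{T\mu}+g^{\rm N}_{\mu\mu}\delta P_{TT}\big)>0 .
\label{eq:boundary_V}
\end{align}
The matrix $\delta P_{ij}$ has rank one, and the coefficient is $A=\mathcal G_{\Delta\Delta}|_{\Delta=0}$, that is,
\begin{align}
A_{\rm red}=w\sum_\pm\int_p\frac{\tanh^2\beta\xi_\pm}{\xi_\pm^2},\qquad
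A_{\rm full}=w\sum_\pm\int_p\frac{1-\sech\beta\xi_\pm}{\xi_\pm^2}.
\end{align}
The peaks seen in Ref.~\cite{KOK1} are thus one-sided divergences, with exponent $1$ for the trace and $1/2$ for $V_g$.
In particular, the trace behaves as $A\chi_\Delta(\delta c_\mu/T+\delta\chi_q)$, where $c_\mu=T\partial_T^2P$ is the specific heat at fixed $\mu$ and $\chi_q=\partial_\mu^2P$ is the quark number susceptibility.

To derive these relations, we use the reflection symmetry of $\mathcal G$.
Each component with exactly one index $\Delta$ is $\Delta$ times an analytic function of $(T,\mu,M,y)$, and the other components are themselves such functions.
Since $\Delta\,d\Delta=dy/2$, we obtain
\begin{align}
g_{ij}=\frac{A}{4y}\,\partial_iy\,\partial_jy+\tilde g_{ij},
\label{eq:fold}
\end{align}
with $\tilde g_{ij}$ analytic across $\mathcal B$.
The gap equation $\Omega_y=0$ gives $\Omega_{\Delta\Delta}=4y\Omega_{yy}$, and we also have $\Omega_{M\Delta}=2\Delta\Omega_{My}$.
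Hence
\begin{align}
\chi_\Delta=\frac1{4By},\qquad B=\Omega_{yy}-\frac{\Omega_{My}^2}{\Omega_{MM}},
\end{align}
and $B>0$ up to and including $\mathcal B$ by Appendix~\ref{app:MF}.

The quantity $B$ is the second $y$ derivative of the potential after $M$ is eliminated.
The superfluid pressure therefore exceeds the continued normal pressure by $By^2/2+O(y^3)$, so that $\delta P_{ij}=B\,\partial_iy\,\partial_jy$.
This proves Eq.~(\ref{eq:boundary_g}).
Next, Eq.~(\ref{eq:fold}) gives $\det g=A\,\tilde g(e,e)/(4y)+\det\tilde g$ with $e=(\partial_\mu y,-\partial_Ty)$.
The vector $e$ is nonzero and tangent to $\mathcal B$, along which the two solutions coincide.
Thus $\tilde g(e,e)=g^{\rm N}(e,e)>0$ on $\mathcal B$, which proves Eq.~(\ref{eq:boundary_V}).

These divergences are coordinate singularities.
Because $dy\ne0$, the equations $\Delta^2=y(T,\mu)$ and $M=M(T,\mu)$, with both signs of $\Delta$ allowed, define an analytic surface on which $\mathcal G$ induces a regular metric.
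It follows that $\mathcal B$ lies at finite distance and that $R$ has a finite limit on it.
Moreover, $\mathcal B$ is the fixed curve of the isometry $\Delta\to-\Delta$, so it is a geodesic of the superfluid metric.

\subsection{Curvature at the BEC--BCS crossover}
In the rest of this section, $M$ and $\Delta$ denote the solution at $T=0$.
Let $\mathcal I$ be any compact interval of $\mu$ on which $\Delta>0$ and $\mu^2-M^2<\Lambda^2$.
The second condition says that the Fermi momentum, when it exists, lies below the cutoff.
By Eq.~(\ref{eq:kappa}), $\mathcal I$ contains at most one point $\mu_*$ with $\mu=M$, with the BEC regime to its left and the BCS regime to its right.

As $T\to0$, the QFI trace tends to the ground-state metric $g_0(\mu)=\lim_{T\to0}g_{\mu\mu}$.
For the Fock-space state,
\begin{align}
g_0=w\int_p\Big[\Big(\frac{d\theta_+}{d\mu}\Big)^2+\Big(\frac{d\theta_-}{d\mu}\Big)^2+(1+\cos\Theta)\Big(\frac{d\varphi}{d\mu}\Big)^2\Big],
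\label{eq:g0}
\end{align}
and for the reduced states the last term is absent.
Both functions are positive and analytic on $\mathcal I$ (Appendix~\ref{app:lowT}).
The trace therefore has no singularity at $\mu_*$, even at $T=0$.

The curvature behaves differently.
We define the scaling variable and two scaling functions by
\begin{align}
z=\frac{\mu-M}{\sqrt{T\Delta}},\qquad S_1(z)=\Var_z(u),\qquad S_2(z)=\Var_z(u^2/2),
\label{eq:S}
\end{align}
where $\Var_z$ is the variance for the probability density proportional to $\sqrt{u+z}\,e^{-u^2/2}$ on $u>-z$.
These functions contain no model parameter.
The first satisfies $S_1\simeq3/(2z^2)$ as $z\to-\infty$ and $S_1\to1$ as $z\to\infty$.

For the Fock-space metric, we show in Appendix~\ref{app:curvature} that
\begin{align}
T\,R(T,\mu)=-\frac{\kappa^2}{2g_0\Delta}\,S_1(z)+o(1)\qquad(T\to0),
\label{eq:scaling}
\end{align}
uniformly on $\mathcal I$.
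The prefactor never vanishes, by Eq.~(\ref{eq:kappa}).
At fixed $\mu$ the limit is a step,
\begin{align}
\lim_{T\to0}TR=-\frac{\kappa^2}{2g_0\Delta}\times
\begin{cases}
0,&\mu<M,\\[1mm]
\dfrac32-\dfrac{2\,\Gamma(5/4)^2}{\Gamma(3/4)^2}\simeq0.406,&\mu=M,\\[3mm]
1,&\mu>M.
\end{cases}
\label{eq:step}
\end{align}
This coordinate-independent limit of the curvature, rescaled by $T$, vanishes in the whole BEC regime and is strictly negative in the whole BCS regime.

In the BEC regime, $R$ itself has a finite limit $R_0(\mu)$, given in Eq.~(\ref{eq:R0}).
As $\mu$ increases to $\mu_*$,
\begin{align}
R_0=-\frac{3}{4\ell^2}+O(\ell^{-1}),\qquad \ell=\int_\mu^{\mu_*}\sqrt{g_0(\mu')}\,d\mu' .
\label{eq:pole}
\end{align}
The crossover point is therefore a curvature singularity at finite distance.
The coefficient $3/4$ does not depend on $G$, $m_0$, $\Lambda$, or the normalization of the metric.

\subsection{Metric-volume density at the BEC--BCS crossover}
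The crossover can also be read from $V_g$, for the reduced states as well as for the Fock-space state.
At low temperature $V_g$ is an activation factor times a power $T^{-\alpha}$.
We isolate the power by defining
\begin{align}
\alpha(T,\mu)=-\beta^2\,\partial_\beta^2\ln V_g
\end{align}
at fixed $\mu$.
Appendix~\ref{app:volume} shows that, uniformly on $\mathcal I$,
\begin{align}
\alpha_{\rm full}=2-\tfrac12S_2(z)+o(1),\qquad \alpha_{\rm red}=2-\tfrac12S_2(\sqrt2\,z)+o(1).
\label{eq:alpha}
\end{align}
For both metrics, it follows that
\begin{align}
\lim_{T\to0}\alpha=
\begin{cases}
5/4,&\mu<M,\\
13/8,&\mu=M,\\
7/4,&\mu>M.
\end{cases}
\label{eq:alpha_step}
\end{align}

\section{Discussion}
\label{sec:discussion}
The origin of Eq.~(\ref{eq:scaling}) can be read from the first term of Eq.~(\ref{eq:R_cov}).
The singular part of $-2R$ is the classical Fisher information, with respect to $\ell$, of the normalized momentum distribution of one thermal quasiparticle.
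The exponentially small number of quasiparticles cancels between the two sides of Eq.~(\ref{eq:Gauss}).
No such cancellation occurs in the QFI trace, which is dominated by the smooth ground state.

In the BCS regime, the quasiparticles occupy a shell of width $\sqrt{T\Delta}$ in $\xi_-$ around the Fermi surface.
Changing $\mu$ moves this narrow shell, which gives a Fisher information proportional to $1/T$.
In the BEC regime, they stay near $p=0$, and changing $\mu$ only rescales their distribution.
The Fisher information is then finite, but the scale is proportional to $1/(M-\mu)$, and this produces the double pole.
The step in Eq.~(\ref{eq:alpha_step}) reflects the familiar difference between the densities of states of a point minimum and a shell minimum.

The crossover is rounded over $|\mu-\mu_*|\sim\sqrt{T\Delta}/\kappa$.
For a rough estimate, one can use the leading-order chiral rotation~\cite{Kogut}, $M\simeq M_0(m_\pi/2\mu)^2$ and $\Delta^2\simeq M_0^2-M^2$, with the values $M_0=305$ MeV and $m_\pi=140$ MeV of Ref.~\cite{KOK1}.
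This gives $\mu_*\simeq114$ MeV, $\Delta\simeq283$ MeV, and $\kappa\simeq3$.
The width at $T=25$ MeV is then about $28$ MeV, while the entire BEC window is about $44$ MeV wide.
A sharp step should thus be expected only below the temperatures examined in Ref.~\cite{KOK1}.
Equation~(\ref{eq:R_cov}) is suited to that region, since it involves only normalized averages.

The results have two limitations.
First, Eqs.~(\ref{eq:scaling})--(\ref{eq:pole}) concern the Fock-space state.
For the reduced states, $g_{\beta\beta}$ carries the square of the Boltzmann factor that governs the thermal shift of the mean fields, and the derivation in Appendix~\ref{app:curvature} does not apply.
Second, all states considered here are mean-field states.
For the exact Gibbs state, $g_{\beta\beta}$ is the variance of $\hat H-\mu\hat N$~\cite{Zanardi}, which the Nambu--Goldstone mode dominates at low $T$.
We therefore make no claim that the same asymptotic laws hold for the exact state of two-color QCD.

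\section{Summary}
\label{sec:summary}
We have obtained the QFI metric of the complete mean-field Gibbs state of the two-color NJL model and analyzed it together with the reduced metric of Ref.~\cite{KOK1}.
At the diquark condensation boundary, both metrics have a one-sided pole equal to $A\chi_\Delta\delta P_{ij}$, while the curvature remains finite.

At the BEC--BCS crossover, the QFI trace is smooth but the geometry is singular as $T\to0$.
For the Fock-space state, $TR$ tends to a step at $\mu=M$, and the BEC-side curvature diverges as $-3/(4\ell^2)$.
For both families of states, the exponent of the metric-volume density jumps from $5/4$ to $7/4$.
The condition $\mu=M$ can thus be recovered from the momentum-integrated metric alone.
The effect of collective fluctuations on this singularity remains open.

\appendix

\section{Properties of the mean-field solution}
\label{app:MF}
This appendix verifies properties (a)--(c).
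Let $\int_{\omega,p}=T\sum_\omega\int_p$, where $\omega$ runs over the fermionic Matsubara frequencies; at $T=0$, $T\sum_\omega$ becomes $\int d\omega/2\pi$.
We set
\begin{gather}
\varrho=M^2+y,\qquad t=\omega^2+p^2+\varrho+\mu^2,\qquad\tau=t-2\mu^2,\qquad\nu^2=\omega^2+y,\\
D=(\omega^2+E_+^2)(\omega^2+E_-^2)=t^2-4\mu^2E_p^2=\tau^2+4\mu^2\nu^2 .
\end{gather}
The product formula for $\cosh$ gives, up to a field-independent term,
\begin{align}
\Omega=\frac{\varrho-2m_0M}{4G}-w\int_{\omega,p}\ln\frac{D}{\omega^4}.
\end{align}

\subsection{Uniqueness and analyticity}
We have $D=\det\mathsf D$ with $\mathsf D=t+2\mu(M\sigma_z+p\sigma_x)$.
This matrix is positive and is an injective affine function of $(M,\varrho)$.
The second variation of $-\ln\det\mathsf D$ is $\Tr(\mathsf D^{-1}\delta\mathsf D)^2>0$.
Hence $\Omega$ is strictly convex on the convex set $\varrho\ge M^2$.
The integral in Eq.~(\ref{eq:Omega}) grows only as $\sqrt\varrho$, so a minimizer exists and is locally bounded in $(T,\mu)$.
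It is unique, and hence continuous for $T\ge0$.
The integral is even in $M$, so $m_0>0$ excludes $M<0$, and $\Omega_M=-m_0/2G$ at $M=0$ excludes $M=0$.

The Hessian in the variables $(M,y)$ is congruent to the Hessian in $(M,\varrho)$, apart from an extra term $2\Omega_y$ in the $MM$ entry.
At the minimum $\Omega_y\ge0$, so this Hessian is positive definite whenever $T>0$ or $y>0$.
The implicit function theorem then gives analyticity where $y>0$, including at $T=0$, and also where $T>0$ and $\Omega_y>0$.

The remaining points with $T>0$ have $y=\Omega_y=0$, and they form $\mathcal B$.
Near such a point, we eliminate $M$ through $\Omega_M=0$.
The result is an analytic function of $(y,T,\mu)$, defined also for small negative $y$, with second $y$ derivative $B>0$.
Let $y_*(T,\mu)$ be its analytic stationary point.
The physical solution is $y=\max(y_*,0)$, so the solutions of both phases continue analytically.
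It remains to show that $dy_*\neq0$ on $\mathcal B$ and that $\kappa>0$.

\subsection{Transversality}
The gap equations $\Omega_y=\Omega_M=0$ are equivalent to $I_1=1/2G$ and $I_2=m_0/2G$, where
\begin{align}
I_1=4w\int_{\omega,p}\frac tD=w\int_p(f_-+f_+),\qquad
I_2=8w\mu^2M\int_{\omega,p}\frac1D=w\mu\int_p\frac{M}{E_p}(f_--f_+),
\end{align}
and $f_\pm=c_\pm/E_\pm$.
Let $r=\mu/M$, and let $X=\partial_\mu+r\partial_M$ act at fixed $T$ and $y$.
Then $Xt=4\mu$, $X\tau=0$, and $XD=8\mu\nu^2$, so that
\begin{align}
X\frac tD=4\mu\frac{\tau^2-2\tau\nu^2}{D^2},\qquad X\frac{\mu^2M}{D}=\mu M\frac{r^2D+2\tau^2}{D^2}.
\end{align}
For any number $k$ with $0\le k\le\mu$, put $c=2k/M\in[0,2r]$.
We then have
\begin{align}
XI_2-k\,XI_1=8w\mu M\int_{\omega,p}\frac{(r^2+2-c)\tau^2+2\nu^2(2r^2\mu^2+c\tau)}{D^2}>0 .
\label{eq:ineq}
\end{align}
The first coefficient is positive because $r^2+2-c\ge(r-1)^2+1$.
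The second is positive because $\tau\ge0$ for $r\le1$, while $c\tau\ge-2r\mu^2>-2r^2\mu^2$ for $r>1$.

Suppose that $dy_*=0$ at a point of $\mathcal B$.
The differentials of $I_1$ and $I_2$ in the three variables $(T,\mu,M)$ then vanish on the same two-dimensional plane, namely the tangent plane of the solution.
Thus $dI_2=k\,dI_1$ with $k=\partial_TI_2/\partial_TI_1$.
Since $\partial_Tf_\pm=-\sech^2(x_\pm/2)/2T^2$, $x_-<x_+$, and $M\le E_p$, we have $\partial_TI_1<0$ and $0<k<\mu$.
This contradicts Eq.~(\ref{eq:ineq}), and property (b) follows.

In the superfluid phase at $T=0$, we solve $I_1=1/2G$ for $y$ and substitute the result into $I_2$, obtaining a function $J(M,\mu)$.
Then $XJ=XI_2-kXI_1$, with
\begin{align}
k=\frac{\partial_yI_2}{\partial_yI_1}=\frac{4\mu^2M\int_{\omega,p}t/D^2}{\int_{\omega,p}(t^2+4\mu^2E_p^2)/D^2}\in(0,\mu],
\end{align}
where we used $t^2+4\mu^2E_p^2\ge4\mu Mt$.
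Hence $XJ>0$.
On the surface $\Omega_y=0$ we have $J-m_0/2G=\Omega_M$, so $\partial_MJ=\Omega_{MM}-\Omega_{My}^2/\Omega_{yy}>0$.
Since $J$ is constant along the solution, $(r-dM/d\mu)\,\partial_MJ=XJ>0$.
This is Eq.~(\ref{eq:kappa}).

\section{QFI of the Fock-space Gibbs state}
\label{app:Fock}
The gap pairs color 1 with color 2.
The independent modes can therefore be collected in $(q_1(\bm p),q_2^C(-\bm p))$, which has 16 components.
In this basis, the Nambu--Gor'kov Hamiltonian of Ref.~\cite{KOK1} has diagonal blocks $H_{\rm D}\mp\mu$ and off-diagonal blocks $\Delta U$ and $\Delta U^\dagger$.
Here $U$ equals $i\gamma^0\gamma_5\tau_2$ up to a phase, with $\tau_2$ acting on flavor.
This constant unitary matrix anticommutes with $H_{\rm D}$, and absorbing it into the lower component gives Eq.~(\ref{eq:full_state}).
Fixing helicity and flavor splits $H(\bm p)$ into $w=4$ equivalent $4\times4$ blocks, in a way that does not depend on the parameters.

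For a state $\rho\propto e^{-\beta\psi^\dagger H\psi}$, let $\mathsf C=\tanh(\beta H/2)$, with eigenvalues $c_a$.
The known formula for fermionic Gaussian states~\cite{Banchi,Carollo} takes the form
\begin{align}
ds^2=\sum_{a,b}\frac{|\langle a|d\mathsf C|b\rangle|^2}{1-c_ac_b}.
\label{eq:Gaussian}
\end{align}
To check the normalization, write $n=(1-\mathsf C)/2$ and use the occupation basis in Eq.~(\ref{eq:QFI}).
The diagonal elements give $\sum_a dn_a^2/[n_a(1-n_a)]$.
Two states related by moving a fermion from $a$ to $b$ have probabilities $q\,n_a(1-n_b)$ and $q\,n_b(1-n_a)$, where $q$ is the probability of the other occupations.
The element of $d\rho$ between them has modulus $q|\langle a|dn|b\rangle|$.
Summing over the other occupations and using $n_a+n_b-2n_an_b=(1-c_ac_b)/2$ gives Eq.~(\ref{eq:Gaussian}).

In one block, let $\Pi$ be the projector onto $H_{\rm D}=+E_p$.
Then
\begin{align}
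\mathsf C=\Pi\otimes c_-\,\bm n_-\!\cdot\bm\sigma+(1-\Pi)\otimes c_+\,\bm n_+\!\cdot\bm\sigma,
\qquad \bm n_\pm=(\sin\theta_\pm,0,\mp\cos\theta_\pm).
\end{align}
The matrix elements within each Dirac eigenspace contribute
\begin{align}
\frac{2\,dc_\pm^2}{1-c_\pm^2}+\frac{2c_\pm^2\,d\theta_\pm^2}{1+c_\pm^2}
\end{align}
to Eq.~(\ref{eq:Gaussian}), which is the square bracket in Eq.~(\ref{eq:g_full}).

The elements between the two eigenspaces come from $d\Pi$, whose off-diagonal element has modulus $|d\varphi|/2$.
Since $\bm n_-\cdot\bm n_+=-\cos\Theta$, the eigenvectors of $\bm n_-\cdot\bm\sigma$ and $\bm n_+\cdot\bm\sigma$ with eigenvalues $a,b=\pm1$ have squared overlap $(1-ab\cos\Theta)/2$.
These elements therefore contribute
\begin{align}
2\,\frac{d\varphi^2}{4}\sum_{a,b=\pm1}\frac{(ac_--bc_+)^2}{1-ab\,c_-c_+}\,\frac{1-ab\cos\Theta}{2}=W\,d\varphi^2,
\end{align}
by the addition formula for $\tanh$.
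This completes the derivation of Eq.~(\ref{eq:g_full}).

\section{Low-temperature expansion}
\label{app:lowT}
From here on, $E=E_-$ and $\xi=\xi_-$ are evaluated on the $T=0$ solution, and $\mu\in\mathcal I$.
Put $\xi_0=M-\mu$.
The minimum of $E$ is attained at $\bar\xi=\max(\xi_0,0)$ and equals $E_g=(\bar\xi^2+\Delta^2)^{1/2}$.
We call $f$ smooth if it is a smooth, $\beta$-independent function of $(E_p,\mu)$, and we write
\begin{align}
[f]=[f]_\beta=w\int_pf\,e^{-\beta E},\qquad\langle f\rangle_n=\frac{[E^nf]}{[E^n]}.
\end{align}
The symbols $\Var_n$ and $\Cov_n$ refer to $\langle\cdot\rangle_n$.

A function is $O_*(e^{-\beta\mathcal E})$ if it, and each of its derivatives in $\beta$ and $\mu$, is bounded by $e^{-\beta\mathcal E}$ times a power of $\beta$, uniformly on $\mathcal I$.
We fix $\eta>0$ smaller than both $E_g$ and $E_+-E_-$ for all $p\le\Lambda$ and $\mu\in\mathcal I$.
This is possible because $E_+^2-E_-^2=4\mu E_p>0$.
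The letters $c$ and $C$ denote positive constants.

\subsection{Thermal averages}
The measure is
\begin{align}
\int_p=\frac1{2\pi^2}\int_{\xi_0}^{\xi_\Lambda}d\xi\,E_p\sqrt{E_p+M}\,\sqrt{\xi-\xi_0},
\end{align}
where $\xi_\Lambda-\bar\xi\ge c$ by the choice of $\mathcal I$.
Since $c(\xi-\bar\xi)^2\le E-E_g\le|\xi-\bar\xi|$, we have
\begin{align}
cT^{3/2}\le N(\beta)\equiv e^{\beta E_g}[1]\le CT^{1/2}.
\label{eq:N}
\end{align}
We claim that, for fixed $n$ and smooth $f$, uniformly on $\mathcal I$,
\begin{align}
\beta\Var_nf=\Delta\,(\partial_\xi f)^2\big|_{\bar\xi}\,S_1(z)+o(1),\qquad
\beta^2\Var_nE=S_2(z)+o(1),
\label{eq:moments}
\end{align}
and that every moment of $\beta(E-E_g)$ is bounded.
By compactness, it suffices to prove this along sequences with $T\to0$ on which $\mu$ converges and $z$ converges in $[-\infty,\infty]$.

Suppose first that $z$ is bounded below, and put $\xi=\sqrt{T\Delta}\,u$.
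Then $\beta(E-\Delta)=u^2\Delta/(E+\Delta)$.
Up to a smooth positive factor, the density of $u$ on its range is proportional to
\begin{align}
\Big(\frac{u+z}{1+|z|}\Big)^{1/2}\exp\Big(-\frac{u^2\Delta}{E+\Delta}\Big)\le(1+|u|)^{1/2}e^{-cu^2}.
\end{align}
By dominated convergence, the moments of $u$ and of $\beta(E-\Delta)$ tend to those of $u$ and $u^2/2$ for the density used in Eq.~(\ref{eq:S}).
For $z\to\infty$, that density is the standard Gaussian.
Here $\bar\xi=O(\sqrt T)$, and a Taylor expansion of $f$ about $\bar\xi$ gives the claim.

Suppose next that $z\to-\infty$, so that $\xi_0>0$ and $T/\xi_0^2\to0$.
We put $\xi=\xi_0+uTE_g/\xi_0$, with $u\ge0$.
Then
\begin{align}
\beta(E-E_g)=\frac{2E_gu+u^2TE_g^2/\xi_0^2}{E+E_g}
\end{align}
tends to $u$ and lies between $cu$ and $u+Cu^2$.
The density of $u$ converges, with all moments, to the one proportional to $\sqrt u\,e^{-u}$, whose variance is $3/2$.
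Therefore
\begin{align}
\beta^2\Var_nE\to\frac32,\qquad
\beta^2\Var_nf=\frac{3E_g^2}{2\xi_0^2}\Big[(\partial_\xi f)^2\big|_{\xi_0}+o(1)\Big],
\label{eq:moments_BEC}
\end{align}
and in particular $\beta\Var_nf\to0$.
The same rescaling in Eq.~(\ref{eq:S}) gives $S_1\simeq3/(2z^2)$ and $S_2\to3/2$, which proves the claim in this case too.

The other special values follow directly.
The Gaussian limit gives $S_1(\infty)=1$ and $S_2(\infty)=1/2$.
At $z=0$, the $k$th moment of $u$ is $2^{k/2}\Gamma(3/4+k/2)/\Gamma(3/4)$, which gives $S_2(0)=3/4$ and the value of $S_1(0)$ in Eq.~(\ref{eq:step}).

\subsection{Mean fields and ground-state metric}
Let $\phi^a=(M,\Delta)$ be the fields at temperature $T$, and let $\delta\phi$ be their difference from the $T=0$ values.
With $\Omega^0$ the potential at $T=0$, the gap equations read
\begin{align}
\nabla_\phi\Omega^0=-2w\sum_\pm\int_p\frac{\nabla_\phi E_\pm}{e^{\beta E_\pm}+1}.
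\label{eq:gapT}
\end{align}
By property (a), $\delta\phi\to0$ uniformly, so the right-hand side is $O(e^{-c\beta})$.
The Hessian $\mathsf H$ of $\Omega^0$ is invertible by property (c), and hence $\delta\phi=O(e^{-c\beta})$.
The shift of $\beta E_\pm$ is then bounded, which improves the estimate to $O(e^{-\beta E_g})$.

We now differentiate Eq.~(\ref{eq:gapT}) repeatedly.
The highest derivative of $\delta\phi$ is multiplied by a matrix that tends to $\mathsf H$, and each derivative of the Fermi function costs at most a power of $\beta$.
By induction, $\delta\phi=O_*(e^{-\beta E_g})$.
Expanding Eq.~(\ref{eq:gapT}) to first order then gives
\begin{align}
\delta\phi^a=[v^a]+O_*(e^{-\beta(E_g+\eta)}),\qquad v=-2\mathsf H^{-1}\nabla_\phi E,
\label{eq:shift}
\end{align}
where $v$ is smooth.

As $\beta\to\infty$ at fixed fields, $\mathcal G$ tends to an analytic form $\mathcal G^0$ in $\Phi=(M,\Delta,\mu)$.
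Its restriction to the $T=0$ solution is $g_0\,d\mu^2$, so $g_0$ is analytic.
If $g_0$ vanished, both $\xi_\pm/\Delta$ would be stationary for all $p$.
Then $(p^2+M^2)/\Delta^2$ and $\mu/\Delta$ would be stationary.
The first condition requires $d\Delta/d\mu=0$, which contradicts the second.
Hence $g_0>0$.

\section{Scalar curvature at low temperature}
\label{app:curvature}
We use $\beta$ as the first coordinate and the arc length $\int\sqrt{g_0}\,d\mu$ as the second.
A prime denotes the derivative with respect to arc length, taken along the $T=0$ solution at fixed $p$.
Up to terms of order $e^{-2x_-}$ and $e^{-x_+}$, Eq.~(\ref{eq:g_full}) is
\begin{align}
\mathcal G=\mathcal G^0+2w\int_pe^{-x_-}\big(dx_-^2-d\theta_-^2-\cos\Theta\,d\varphi^2\big).
\end{align}
We insert Eq.~(\ref{eq:shift}) and define $\pi_a=\mathcal G^0(\partial/\partial\phi^a,\Phi')$, together with the smooth functions
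\begin{align}
h=\pi_av^a,\qquad b=v^a\big\{(\partial_a\mathcal G^0)(\Phi',\Phi')-2\pi_a'\big\}-2\theta_-'^2-2\cos\Theta\,\varphi'^2 .
\end{align}
Up to $O_*(e^{-\beta(E_g+\eta)})$, the metric is then
\begin{align}
g_{11}=2[E^2],\qquad g_{12}=2\beta[EE']+\partial_1[h],\qquad g_{22}=1+2\beta^2[E'^2]+2\partial_2[h]+[b].
\label{eq:g_low}
\end{align}

All $\Gamma_{k,ij}$ are $O_*(e^{-\beta E_g})$.
By Eq.~(\ref{eq:N}), $g^{12}$ and $g^{22}$ grow at most as a power of $\beta$, while $\det g=g_{11}$ and $g^{11}=1/g_{11}$ up to exponentially small relative errors.
Thus only $k=l=1$ matters in Eq.~(\ref{eq:Gauss}).
With $Q=\Gamma_{1,22}=\partial_2g_{12}-\partial_1g_{22}/2$, we obtain
\begin{align}
\frac R2=\frac{\partial_1Q-\frac12\partial_2^2g_{11}}{g_{11}}+\frac{(\partial_2g_{11})^2}{4g_{11}^2}-\frac{Q\,\partial_1g_{11}}{2g_{11}^2}+O(e^{-\beta\eta/2}).
\label{eq:R_reduced}
\end{align}

Let $\lambda=E'/E$ and $\zeta=E''/E$, both of which are smooth.
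We differentiate with the rules $\partial_1[f]=-[Ef]$ and $\partial_2[f]=[f'-\beta E'f]$.
The function $h$ cancels in $Q$, and we find
\begin{align}
\partial_1g_{11}&=-2[E^3],\\
\partial_2g_{11}&=2\big[E^2(2\lambda-\beta E\lambda)\big],\\
Q&=\big[E^2\big(2\beta\zeta-\beta^2E\lambda^2+b/(2E)\big)\big],\\
\partial_1Q-\tfrac12\partial_2^2g_{11}&=\big[E^2(2\beta E\lambda^2-2\lambda^2-\beta E\zeta-b/2)\big].
\end{align}
We substitute these into Eq.~(\ref{eq:R_reduced}) and use $\langle E\rangle_2\langle E\lambda^2\rangle_2-\langle E\lambda\rangle_2^2=\langle E\rangle_2^2\Var_3\lambda$.
The result is
\begin{align}
2R={}&-\beta^2\langle E\rangle_2^2\Var_3\lambda+4\beta\Cov_2(E\lambda,\lambda)-2\beta\Cov_2(E,\zeta)\nonumber\\
&-4\Var_2\lambda-\langle b\rangle_2+\tfrac12\langle E\rangle_2\langle b/E\rangle_2+O(e^{-\beta\eta/2}).
\label{eq:R_cov}
\end{align}

The function $S_1$ is bounded.
By Eq.~(\ref{eq:moments}) and the Cauchy--Schwarz inequality, every covariance of smooth functions is therefore $O(T)$.
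All terms in Eq.~(\ref{eq:R_cov}) except the first are then uniformly bounded, and
\begin{align}
TR=-\tfrac12E_g^2\,\Delta\,(\partial_\xi\lambda)^2\big|_{\bar\xi}\,S_1(z)+o(1).
\label{eq:TR}
\end{align}
Explicitly,
\begin{align}
\lambda=\frac{\xi\xi'+\Delta\Delta'}{\xi^2+\Delta^2},\qquad
\xi'=\frac1{\sqrt{g_0}}\Big(\frac{M}{\xi+\mu}\frac{dM}{d\mu}-1\Big),\qquad
\partial_\xi\lambda\big|_{\xi=0}=-\frac{\kappa}{\sqrt{g_0}\,\Delta^2}.
\label{eq:lambda}
\end{align}
The coefficient of $S_1$ in Eq.~(\ref{eq:TR}) is thus $-\kappa^2/(2g_0\Delta)+O(\bar\xi)$.
For $z\ge0$ we have $\bar\xi=0$, and for $z<0$ we have $\bar\xi S_1=\sqrt{T\Delta}\,|z|S_1(z)=O(\sqrt T)$.
This proves Eqs.~(\ref{eq:scaling}) and (\ref{eq:step}).

At fixed $\mu<M$, Eq.~(\ref{eq:moments_BEC}) shows that the covariances are $O(T^2)$, and the averages concentrate at $p=0$.
Equation~(\ref{eq:R_cov}) then gives
\begin{align}
R_0=\lim_{T\to0}R=\Big\{-\frac{3E_g^4\,(\partial_\xi\lambda)^2}{4(M-\mu)^2}-\frac b4\Big\}_{p=0}.
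\label{eq:R0}
\end{align}
Let $\delta=\mu_*-\mu\to0^+$.
Then $M-\mu=\kappa\delta+O(\delta^2)$, and $E_g^4(\partial_\xi\lambda)^2=\kappa^2/g_0+O(\delta)$ by Eq.~(\ref{eq:lambda}).
Since $\kappa>0$ and $b$ is bounded, $R_0=-3/(4g_0\delta^2)+O(1/\delta)$.
With $\ell=\sqrt{g_0}\,\delta+O(\delta^2)$, this is Eq.~(\ref{eq:pole}).

\section{Exponent of the metric-volume density}
\label{app:volume}
In the coordinates of Appendix~\ref{app:curvature}, $V_g=\beta^2\sqrt{g_0\det g}$, so that $\alpha=2-\frac12\beta^2\partial_\beta^2\ln\det g$.
For the Fock-space state, Eq.~(\ref{eq:g_low}) gives $\det g=2[E^2]\{1+O_*(e^{-\beta\eta})\}$.
Since $\partial_\beta^2\ln[E^2]=\Var_2E$, the first relation in Eq.~(\ref{eq:alpha}) follows from Eq.~(\ref{eq:moments}).

For the reduced states we use their own $\mathcal G^0$, arc length, and $\pi_a$.
Equations~(\ref{eq:g_red}) and (\ref{eq:shift}) give
\begin{align}
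g_{11}&=4[E^2]_{2\beta}+\mathcal G^0_{ab}[Ev^a][Ev^b]+O_*(e^{-\beta(2E_g+\eta)}),\\
g_{12}&=-\pi_a[Ev^a]+O_*(e^{-\beta(E_g+\eta)}),\qquad g_{22}=1+O_*(e^{-\beta E_g}).
\end{align}
Consequently,
\begin{align}
\det g=4[E^2]_{2\beta}\big\{1+\varepsilon+O_*(e^{-\beta\eta})\big\},\qquad
\varepsilon=\frac{(\mathcal G^0_{ab}-\pi_a\pi_b)[Ev^a][Ev^b]}{4[E^2]_{2\beta}}.
\end{align}

The factor $e^{-2\beta E_g}$ cancels in $\varepsilon$, so this term needs a separate estimate.
The moments of $\beta(E-E_g)$ are bounded, and hence $|\beta^k\partial_\beta^k(e^{\beta E_g}[f])|\le CN(\beta)$ for smooth $f$ and $k\le2$.
Jensen's inequality gives $N(2\beta)/N(\beta)=\langle e^{-\beta(E-E_g)}\rangle_0\ge c$.
Together with Eq.~(\ref{eq:N}), these bounds give $\beta^k\partial_\beta^k\varepsilon=O(N)=O(\sqrt T)$, so $\varepsilon$ does not contribute in the limit.

Finally, $\beta^2\partial_\beta^2\ln[E^2]_{2\beta}$ equals $(2\beta)^2\Var_2E$ evaluated at temperature $T/2$, where the scaling variable is $\sqrt2\,z$.
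This proves the second relation in Eq.~(\ref{eq:alpha}).
The values $S_2(-\infty)=3/2$, $S_2(0)=3/4$, and $S_2(\infty)=1/2$ then give Eq.~(\ref{eq:alpha_step}).

\end{document}
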